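\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\title[The Duhamel series of kinetic Brownian motion]{A short proof of the Duhamel expansion\\for planar kinetic Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\ii}{\mathsf i}
\newcommand{\ee}{\mathsf e}
\newcommand{\dd}{\mathrm d}

\begin{document}

\begin{abstract}
Perruchaud showed that the kernel of planar kinetic Brownian motion is the sum of a Duhamel series built on a quadratic approximation, with uniform convergence of all derivatives. We give a short proof of this theorem. The anisotropic convolution calculus of the original argument is replaced by one inequality of Young type, and the identification of the sum by one application of It\^o's formula. The regularity of the kernels comes from one-dimensional Gaussian integrals, which also give the full small time expansion.
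\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $W$ be a standard real Brownian motion. Planar kinetic Brownian motion is the diffusion $p_t=(x_t,y_t,\phi_t)$ in $\R^3$ that solves
\[ \dd x_t=\cos(\phi_t)\,\dd t,\qquad \dd y_t=\sin(\phi_t)\,\dd t,\qquad \dd\phi_t=\dd W_t. \]
With $z=x+\ii y$, the solution started at $p_0=(z_0,\phi_0)$ is
\begin{equation}\label{eq:process}
z_t=z_0+\ee^{\ii\phi_0}\int_0^t\ee^{\ii W_s}\dd s,\qquad \phi_t=\phi_0+W_t.
\end{equation}
We write $u_t(p_0,\cdot)$ for the density of $p_t$. The generator and its formal adjoint are
\[ L=X+\tfrac12\partial_\phi^2,\qquad L^*=-X+\tfrac12\partial_\phi^2,\qquad\text{where }X=\cos(\phi)\partial_x+\sin(\phi)\partial_y. \]

The three theorems below are due to Perruchaud \cite{Per}, and we keep his numbering. Our purpose is to give them simpler proofs. The first one finds the scale at which $u$ has a limit for small times. For $\check p=(\check x,\check y,\check\phi)$, set
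\[ P_t\check p=\big(t+t^2\check x,\ t^{3/2}\check y,\ t^{1/2}\check\phi\big),\qquad
\xi=\Big(-\frac12\int_0^1W_s^2\,\dd s,\ \int_0^1W_s\,\dd s,\ W_1\Big). \]

\begin{maintheorem}\label{mth:first}
The vector $\xi$ has a density $\check u$ of Schwartz class, and
\[ u_t(0,P_t\check p)=t^{-4}\check u(\check p)+O(t^{-3}) \]
uniformly over $(0,1]\times\R^3$. Moreover, $\check u(\check p)>0$ if and only if $\check y^2<-2\check x$.\footnote{The square is missing from \cite[Theorem 1]{Per}; the intended statement is \cite[Proposition 4.3]{Per}.}
\end{maintheorem}

The main theorem rebuilds $u$ from an approximation. Define $\widetilde p_t$ by replacing $\ee^{\ii W_s}$ with $1+\ii W_s-W_s^2/2$ in \eqref{eq:process}, and let $\widetilde u_t(p_0,\cdot)$ be its density. The error of this approximation, and the space-time convolution of two kernels, are
\[ E=(-\partial_t+L^*)\widetilde u,\qquad
(A*B)_t(p_0,p)=\int_0^t\!\!\int_{\R^3}A_s(p_0,q)B_{t-s}(q,p)\,\dd q\,\dd s, \]
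where $L^*$ acts on the second space variable.

\begin{maintheorem}\label{mth:Duhamel}
The kernels $u$, $\widetilde u$ and $(E*)^k\widetilde u$ are well-defined and smooth on $(0,\infty)\times\R^3\times\R^3$, and
\[ \widetilde u_t(0,P_t\check p)=t^{-4}\check u(\check p),\qquad u=\sum_{k\geq0}(E*)^k\widetilde u. \]
For every $T>0$ and every integer $m\geq0$, there is a constant $C$ such that, for all $k\geq0$ and all partial derivatives $D$ of order $m$ in $(t,p_0,p)$,
\begin{equation}\label{eq:main}
\big|D(E*)^k\widetilde u\big|+\Big|D\Big(u-\sum_{l<k}(E*)^l\widetilde u\Big)\Big|\leq\frac{C^{k+1}}{k!}\,t^{k-4-2m}
\qquad\text{on }(0,T]\times\R^3\times\R^3.
\end{equation}
In particular, the $k$-th term is $O(t^{k-4})$, and the series converges uniformly on this set together with all its derivatives.
\end{maintheorem}

The first few terms are unbounded near $t=0$. As in \cite[Theorem 5.1]{Per}, uniform convergence means that the remainders tend to zero uniformly. By \eqref{eq:main}, for $k>4+2m$ the terms and the remainders extend to $t=0$ as $\mathcal C^m$ functions.

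The last statement continues Theorem \ref{mth:first} to all orders.

\begin{maintheorem}\label{mth:expansion}
There are Schwartz functions $\check u_n$, with $\check u_0=\check u$ and $\check u_n=0$ for odd $n$, such that for every $N$,
\[ u_t(0,P_t\check p)=\sum_{n=0}^Nt^{-4+n/2}\check u_n(\check p)+O(t^{-7/2+N/2}) \]
uniformly over $(0,1]\times\R^3$.
\end{maintheorem}

The proofs use It\^o's formula, the Markov property and Fourier inversion. For the positivity of $\check u$ we also use that Wiener measure has full support. No result of \cite{Per} is assumed, and neither H\"ormander's theorem nor Malliavin calculus is needed. We do not discuss the large deviation principles of \cite{Per}, which are independent of these theorems.

\subsection{State of the art}

To our knowledge, the only earlier proof of Theorem \ref{mth:Duhamel} is the original one, which takes up Sections 3 to 6 and Appendix A of \cite{Per}. It introduces a scale of spaces $\Psi^a$ of kernels that are Schwartz after an anisotropic dilation, centred at either endpoint. It proves that $\Psi^a*\Psi^b\subset\Psi^{a+b}$, and then treats associativity, derivatives and long products in turn. The sum of the series is shown to solve the Fokker--Planck equation with the right initial condition, and is identified with $u$ by a uniqueness argument based on time reversal. We need neither this calculus nor this identification. From \cite{Per} we do take the approximation $\widetilde u$, the computation of $E$ in the rescaled variables, and the idea of proving positivity by cutting the path at time $1/2$.

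The other ingredients have the following sources.
\begin{itemize}
\item It is well known that $u$ is a convolution kernel on the group of planar motions; see Duits and Franken \cite{DF}. Drawing the regularity of a term in a perturbation series from one long time interval is also a known device; see for instance Bally and Caramellino \cite[Lemma 3.9]{BC}. Proposition \ref{prop:convolution} is a version of it that includes time derivatives.
\item The proof in \cite[Theorem 4.1]{Per} that $\check u$ is Schwartz is due to Izyurov. It writes the characteristic function as an infinite product of Gaussian integrals and uses complex analysis. We also reduce to Gaussian integrals, but to finitely many, supported on short intervals. Tuning the length of such an interval to the frequency is an idea of Fournier and Printems \cite{FP}.
\item Expanding a density through the smooth dependence of a Wiener functional on a parameter is the approach of Watanabe \cite{Wat}. Our proof of Theorem \ref{mth:expansion} is an elementary instance of it.
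\end{itemize}

For the same diffusion, Franchi \cite{Fra} studies small times at a different scale, and Arnaudon, B\'en\'efice, Bonnefont and F\'eral \cite{ABBF} study large times. Small time results for other hypoelliptic operators with drift can be found in \cite{ABL,Pao,Pig}.

\section{Strategy and notations}\label{sec:strategy}

From now on we fix a horizon $T\geq1$, on which all constants may depend.

\subsection{Invariance}

We give $\R^3=\mathbb C\times\R$ the group law
\[ (z,\phi)(z',\phi')=(z+\ee^{\ii\phi}z',\phi+\phi'),\qquad (z,\phi)^{-1}=(-\ee^{-\ii\phi}z,-\phi). \]
Left translations, right translations and inversion all preserve Lebesgue measure. Let $g_t$ and $\widetilde g_t$ denote the exact and approximate processes started at $0$. The processes started at $p_0$ are then $p_0g_t$ and $p_0\widetilde g_t$. Since $X$ and $\partial_\phi$ commute with left translations, each of the kernels $u$, $\widetilde u$ and $E$ has the form
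\[ A_t(p_0,p)=A_t(p_0^{-1}p),\qquad\text{where }A_t(p):=A_t(0,p). \]
We identify any function of $(t,p)$ with the kernel it defines in this way.

\subsection{Scalings}

For $n\geq1$, let
\[ R_n(\tau,w)=\frac{w^n}{(n-1)!}\int_0^1(1-r)^{n-1}\cos(r\tau w)\,\dd r. \]
These functions are smooth and even in $\tau$. For $\tau$ in $J=[-\sqrt T,\sqrt T]$, each of their derivatives is bounded by a polynomial in $|w|$. They are the successive primitives of $w\mapsto\cos(\tau w)$ that vanish at $0$, so
\begin{equation}\label{eq:R}
\sin(\tau w)=\tau R_1=\tau w-\tau^3R_3,\qquad
\cos(\tau w)=1-\tau^2R_2=1-\tfrac12\tau^2w^2+\tau^4R_4.
\end{equation}
Set
\[ \xi_\tau=\Big(-\int_0^1R_2(\tau,W_s)\,\dd s,\ \int_0^1R_1(\tau,W_s)\,\dd s,\ W_1\Big), \]
and note that $\xi_0=\xi$. Brownian scaling gives the identities in law
\begin{equation}\label{eq:scaling}
g_t\overset{\mathrm{law}}=P_t\,\xi_{\sqrt t},\qquad \widetilde g_t\overset{\mathrm{law}}=P_t\,\xi_0.
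\end{equation}
The Jacobian of $P_t$ is $t^4$.

\subsection{Outline}

The usual Duhamel formula reads $u=\widetilde u+E*u$. Iterating it, the remainder of the series is $(E*)^ku$, so the whole theorem reduces to a bound on a long convolution. In a convolution of $n$ kernels over a total time $t$, some factor runs for a time at least $t/n$. This factor can take all the derivatives, at a cost polynomial in $n/t$. The others need only be bounded in $L^1$, and integrating over their times gives $t^{n-1}/(n-1)!$. The dilations $P_t$ play no part in this argument.

We prove this bound in Section \ref{sec:convolution}. In Section \ref{sec:density} we show that $\xi_\tau$ has a Schwartz density depending smoothly on $\tau$, which by \eqref{eq:scaling} covers $u$ and $\widetilde u$ at once. Theorem \ref{mth:Duhamel} follows in Section \ref{sec:series}, and Theorems \ref{mth:first} and \ref{mth:expansion} in Section \ref{sec:expansions}.

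\section{Convolution estimate}\label{sec:convolution}

For $p=(z,\phi)$ we write $\langle p\rangle=1+|z|$.

\begin{definition}
A smooth function $A$ on $(0,T]\times\R^3$ is \emph{tame} if for every integer $m\geq0$ there is a constant $M$ such that, for all $(t,p)$,
\[ \int_{\R^3}\langle q\rangle^m|A_t(q)|\,\dd q\leq M,\qquad
\langle p\rangle^m\big|\partial_{t,p}^\beta A_t(p)\big|\leq M\,t^{-4-2|\beta|}\quad\text{for }|\beta|\leq m. \]
The least such $M$ is denoted by $\|A\|_m$.
\end{definition}

\begin{proposition}\label{prop:convolution}
Let $A^1,\dots,A^n$ be tame. Then $A^1*\cdots*A^n$ is given by an absolutely convergent integral and is smooth. For every partial derivative $D$ of order $m$ in $(t,p_0,p)$,
\[ \big|D(A^1*\cdots*A^n)_t(p_0,p)\big|\leq C_m\,\frac{n^{5+2m}}{(n-1)!}\,t^{n-5-2m}\prod_{l=1}^n\|A^l\|_m, \]
where $C_m$ depends only on $m$ and $T$.
\end{proposition}

\begin{proof}
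Taking the increments as variables, consider the integral of $\prod_lA^l_{s_l}(q_l)$ over
\[ s_l>0,\qquad s_1+\dots+s_n=t,\qquad q_1\cdots q_n=p_0^{-1}p, \]
with respect to Lebesgue measure in all the pairs $(s_l,q_l)$ but one. It does not matter which pair is left out, because translations and inversion preserve Lebesgue measure. The case $m=0$ of the bound below shows that this integral converges absolutely. By Fubini's theorem, it is therefore the iterated convolution.

\emph{Selecting a long factor.} Fix $t_*\in(0,T]$ and set $\delta=t_*/(2n)$. Let $\theta:\R\to[0,1]$ be a fixed smooth function, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. If $t>t_*/2$, some $s_l$ exceeds $\delta$, and so
\[ 1=\sum_{j=1}^n\theta(s_j/\delta)\prod_{l<j}\big(1-\theta(s_l/\delta)\big). \]
We insert this identity in the integral, and leave out the pair $(s_j,q_j)$ in the $j$-th term. With $H_s=\theta(s/\delta)A^j_s$, extended by zero to $s\leq0$, this term is
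\begin{equation}\label{eq:term}
\int_{((0,T]\times\R^3)^{n-1}}H_{s_j}(q_j)\prod_{l<j}\big(1-\theta(s_l/\delta)\big)\prod_{l\neq j}A^l_{s_l}(q_l)\,\dd s_l\,\dd q_l,
\end{equation}
where
\[ s_j=t-\sum_{l\neq j}s_l,\qquad q_j=a^{-1}p_0^{-1}p\,b^{-1},\qquad a=q_1\cdots q_{j-1},\qquad b=q_{j+1}\cdots q_n. \]
The variables $(t,p_0,p)$ now appear only in the arguments of $H$. This function is smooth on $(-\infty,T]\times\R^3$, and the Leibniz rule gives
\begin{equation}\label{eq:H}
\langle q\rangle^m\big|\partial_{s,q}^\beta H_s(q)\big|\leq C_m\|A^j\|_m\,\delta^{-4-2m}\,\mathbf 1_{s>0}\qquad\text{for }|\beta|\leq m.
\end{equation}

\emph{Differentiating.} Write $q_l=(z_l,\phi_l)$, $a=(z_a,\phi_a)$ and $b=(z_b,\phi_b)$. The coordinates of $q_j$ are
\[ \phi_j=\phi-\phi_0-\phi_a-\phi_b,\qquad
z_j=\ee^{-\ii\phi_a}\big(\ee^{-\ii\phi_0}(z-z_0)-z_a\big)-\ee^{\ii\phi_j}z_b. \]
Their partial derivatives of positive order in $(p_0,p)$ are bounded by $1+|z-z_0|+|z_b|$. By the group law, $|z-z_0|$ and $|z_b|$ are both at most $\sum_{l=1}^n|z_l|$, so these derivatives are bounded by $2\prod_{l=1}^n\langle q_l\rangle$. The chain rule produces at most $m$ of them in each term, and \eqref{eq:H} absorbs the factor $\langle q_j\rangle^m$. Hence $D$ applied to the integrand of \eqref{eq:term} is bounded by
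\[ C_m\|A^j\|_m\,\delta^{-4-2m}\,\mathbf 1_{\sum_{l\neq j}s_l<t}\prod_{l\neq j}\langle q_l\rangle^m\big|A^l_{s_l}(q_l)\big|. \]
Without the indicator, this bound is integrable and independent of $(t,p_0,p)$, so we may differentiate under the integral sign. With the indicator, its integral is at most
\[ C_m\,\delta^{-4-2m}\,\frac{t^{n-1}}{(n-1)!}\prod_{l=1}^n\|A^l\|_m. \]
It remains to take $t=t_*$ and to sum over $j$.
\end{proof}

\section{Study of the rescaled density}\label{sec:density}

A function on $J\times\R^3$ is \emph{rapidly decreasing} if it decays faster than any power of its second variable, uniformly in the first. Let $\mathcal S$ be the space of smooth functions on $J\times\R^3$ whose partial derivatives of all orders, including those in $\tau$, are rapidly decreasing.

\begin{proposition}\label{prop:density}
There is a function $U\in\mathcal S$ such that $U(\tau,\cdot)$ is the density of $\xi_\tau$ for every $\tau\in J$.
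\end{proposition}

\begin{proof}
By Fourier inversion, it suffices to show that the characteristic function $\chi(\tau,\zeta)=\EE\,\ee^{\ii\zeta\cdot\xi_\tau}$ belongs to $\mathcal S$. For $\zeta=(\lambda,\mu,\nu)$,
\[ \chi(\tau,\zeta)=\EE\exp\Big(\ii\int_0^1V(W_s)\,\dd s+\ii\nu W_1\Big),\qquad V=-\lambda R_2(\tau,\cdot)+\mu R_1(\tau,\cdot). \]
Set $\rho=\max(|\lambda|,|\mu|)$. Since $V''(w)=-\lambda\cos(\tau w)-\mu\tau\sin(\tau w)$, we have
\begin{equation}\label{eq:V}
V'(0)=\mu,\qquad V''(0)=-\lambda,\qquad |V^{(l)}|\leq C_l\,\rho\quad\text{on $\R$, for }l\geq2.
\end{equation}
Thus there is $\varepsilon>0$, depending only on $T$, such that one of $V'$ and $V''$ has constant sign and modulus at least $\rho/2$ on $[-\varepsilon,\varepsilon]$. We write $\gamma$ for the standard Gaussian law on $\R$.

\emph{Decay in $(\lambda,\mu)$.} Fix $N\geq1$, set $h=\rho^{-3/7}$, and suppose that $\rho$ is large enough that $Nh\leq1$. For $1\leq n\leq N$, let $I_n=[(n-1)h,nh]$ and consider the tent function $\psi_n(s)=h^{-1/2}\operatorname{dist}(s,\R\setminus I_n)$. The $\psi_n'$ are orthonormal in $L^2[0,1]$, and
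\[ \int\psi_n=\frac{h^{3/2}}4,\qquad\int\psi_n^2=\frac{h^2}{12},\qquad\int\psi_n^3=\frac{h^{5/2}}{32}. \]
As in L\'evy's construction of Brownian motion, the variables $\omega_n=\int\psi_n'\,\dd W$ are independent with law $\gamma$. They are uncorrelated with, hence independent of, the process $B=W-\sum_n\omega_n\psi_n$. The tents live on disjoint intervals and vanish at $1$, so conditioning on $B$ gives
\[ |\chi|\leq\EE\prod_{n=1}^N|K_n|,\qquad
K_n=\int_\R\exp\Big(\ii\int_{I_n}V\big(B_s+\omega\psi_n(s)\big)\,\dd s\Big)\gamma(\dd\omega). \]
By Taylor's formula and \eqref{eq:V}, the inner integral is $c_n+b_n\omega+a_n\omega^2/2+O(\rho h^{5/2}|\omega|^3)$, where $c_n$ is real and does not depend on $\omega$, and
\[ b_n=\int_{I_n}V'(B_s)\psi_n(s)\,\dd s,\qquad a_n=\int_{I_n}V''(B_s)\psi_n(s)^2\,\dd s. \]
For real $a$ and $b$, the Gaussian integral satisfies
\[ \Big|\int_\R\ee^{\ii(b\omega+a\omega^2/2)}\gamma(\dd\omega)\Big|
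=(1+a^2)^{-1/4}\exp\Big(-\frac{b^2}{2(1+a^2)}\Big)\leq(1+a^2+b^2)^{-1/4}. \]
On the event where $\sup_{[0,Nh]}|B|\leq\varepsilon$, the choice of $\varepsilon$ gives $\max(|a_n|,|b_n|)\geq\rho h^2/24$ for every $n$, and so
\[ |K_n|\leq C\big((\rho h^2)^{-1/2}+\rho h^{5/2}\big)=2C\rho^{-1/14}. \]
The complementary event has probability at most $C_Nh^N$ by Markov's inequality, since
\[ \sup_{[0,Nh]}|B|\leq\sup_{[0,Nh]}|W|+\sqrt h\max_n|\omega_n| \]
has a moment of order $2N$ bounded by $C_Nh^N$. As $|K_n|\leq1$ always, we obtain
\begin{equation}\label{eq:rho}
|\chi|\leq C_N\,\rho^{-N/14}\qquad\text{for large }\rho.
\end{equation}

\emph{Decay in $\nu$.} Write $W_s=B'_s+sW_1$, where $B'$ is a Brownian bridge independent of $W_1$. Then
\[ \chi=\EE\int_\R\ee^{\ii\nu\omega}\exp\Big(\ii\int_0^1V(B'_s+s\omega)\,\dd s\Big)\gamma(\dd\omega). \]
By \eqref{eq:V}, the $l$-th derivative in $\omega$ of the inner integral is at most $C_l\,\rho\,(1+\sup|B'|+|\omega|)$ for $l\geq1$. Integrating by parts $N$ times in $\omega$ gives
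\begin{equation}\label{eq:nu}
|\nu|^N|\chi|\leq C_N(1+\rho)^N.
\end{equation}
For large $|\zeta|$, we use \eqref{eq:rho} if $\rho\geq|\zeta|^{1/2}$. Otherwise $|\nu|\geq|\zeta|/2$, and we use \eqref{eq:nu}. Since $N$ is arbitrary, $\chi$ is rapidly decreasing.

\emph{Derivatives.} The vector $\xi_\tau$ and its derivatives in $\tau$ are bounded by polynomials in $\sup_{[0,1]}|W|$. Hence $\chi$ is smooth, and each of its derivatives is bounded by a polynomial in $|\zeta|$. We conclude by the Landau--Kolmogorov argument. Suppose that some derivative $f$ of $\chi$ is rapidly decreasing, and let $\partial$ be a coordinate derivative. Taylor's formula gives
\[ |\partial f(\tau,\zeta)|\leq2\eta^{-1}\sup|f|+\eta\sup|\partial^2f|, \]
where the suprema are over a segment of length $\eta\leq1$ in $J\times\R^3$, issued from $(\tau,\zeta)$ along that coordinate. Taking $\eta=(1+|\zeta|)^{-M}$ with $M$ arbitrarily large shows that $\partial f$ is rapidly decreasing. By induction, $\chi\in\mathcal S$.
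\end{proof}

In particular, $\xi$ has the Schwartz density $\check u=U(0,\cdot)$. By \eqref{eq:scaling}, the kernels $u$ and $\widetilde u$ exist, are smooth, and satisfy
\begin{equation}\label{eq:rescaled}
u_t(P_t\check p)=t^{-4}U(\sqrt t,\check p),\qquad\widetilde u_t(P_t\check p)=t^{-4}\check u(\check p).
\end{equation}

\section{Convergence of the series}\label{sec:series}

We check the hypothesis of Proposition \ref{prop:convolution}, and then the Duhamel formula.

\begin{lemma}\label{lem:tame}
The kernels $u$, $\widetilde u$ and $E$ are tame.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the space of functions $A$ such that $A_t(P_t\check p)=t^{-4}\check A(\sqrt t,\check p)$ for some $\check A\in\mathcal S$. It contains $u$ and $\widetilde u$ by \eqref{eq:rescaled}.

The process $\widetilde g$ has generator $\widetilde X+\frac12\partial_\phi^2$, where $\widetilde X=(1-\phi^2/2)\partial_x+\phi\,\partial_y$. By It\^o's formula, $\partial_t\widetilde u=(-\widetilde X+\frac12\partial_\phi^2)\widetilde u$ in the sense of distributions, hence pointwise. Therefore
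\begin{equation}\label{eq:E}
E=(\widetilde X-X)\widetilde u=(1-\tfrac12\phi^2-\cos\phi)\,\partial_x\widetilde u+(\phi-\sin\phi)\,\partial_y\widetilde u.
\end{equation}
By \eqref{eq:R}, this shows that $E\in\mathcal K$, with
\[ \check E(\tau,\check p)=-R_4(\tau,\check\phi)\,\partial_{\check x}\check u(\check p)+R_3(\tau,\check\phi)\,\partial_{\check y}\check u(\check p). \]

It remains to see that every $A\in\mathcal K$ is tame. Since $P_t$ has Jacobian $t^4$ and $\langle P_t\check p\rangle\leq C(1+|\check p|)$, the quantities $\int\langle q\rangle^m|A_t(q)|\,\dd q$ and $t^4\langle p\rangle^m|A_t(p)|$ are bounded for every $m$. The operators $t$, $t^2\partial_x$, $t^2\partial_y$, $t^2\partial_\phi$ and $t^2\partial_t$ act on $\check A$ respectively as
\[ \tau^2,\qquad\partial_{\check x},\qquad\tau\partial_{\check y},\qquad\tau^3\partial_{\check\phi},\qquad
-\partial_{\check x}+\tfrac12\tau^3\partial_\tau-\tau^2\big(4+2\check x\partial_{\check x}+\tfrac32\check y\partial_{\check y}+\tfrac12\check\phi\partial_{\check\phi}\big), \]
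so they preserve $\mathcal K$. By induction, $t^{2|\beta|}\partial_{t,p}^\beta A\in\mathcal K$ for every $\beta$, which gives the bounds on the derivatives.
\end{proof}

\begin{lemma}\label{lem:Duhamel}
We have $u=\widetilde u+E*u$.
\end{lemma}

\begin{proof}
By invariance we may take $p_0=0$. Let $f\in\mathcal C_c^\infty(\R^3)$, and set
\[ F_r(q)=\EE f(qg_r)=\int u_r(q,p)f(p)\,\dd p, \]
the last expression being valid for $r>0$. The planar component of $g_r$ has modulus at most $r$, so all derivatives of $F$ in $q$ are bounded and continuous on $[0,T]\times\R^3$. The Markov property and It\^o's formula give
\[ F_{r+h}(q)-F_r(q)=\EE F_r(qg_h)-F_r(q)=\int_0^h\EE\,(LF_r)(qg_s)\,\dd s. \]
Thus $F$ has the continuous right derivative $LF$ in $r$, and so $\partial_rF=LF$.

We now apply It\^o's formula to $s\mapsto F_{t-s}(\widetilde g_s)$ and take expectations:
\[ \int f\,\widetilde u_t-\int f\,u_t
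=\int_0^t\!\!\int\widetilde u_s(q)\,\big((\widetilde X-X)F_{t-s}\big)(q)\,\dd q\,\dd s
=-\int_0^t\!\!\int E_s(q)F_{t-s}(q)\,\dd q\,\dd s. \]
The second equality is an integration by parts in $(x,y)$, using \eqref{eq:E}. Since $E_s$ is bounded in $L^1$, Fubini's theorem turns the right-hand side into $-\int f\,(E*u)_t$. The functions $u_t$, $\widetilde u_t$ and $(E*u)_t$ are continuous and $f$ is arbitrary, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth:Duhamel}]
The relation between $\widetilde u$ and $\check u$ is in \eqref{eq:rescaled}. By Lemma \ref{lem:tame} and Proposition \ref{prop:convolution}, the kernels $(E*)^k\widetilde u$ and $(E*)^ku$ are well-defined and smooth. Iterating Lemma \ref{lem:Duhamel},
\[ u-\sum_{l<k}(E*)^l\widetilde u=(E*)^ku. \]
Proposition \ref{prop:convolution} with $n=k+1$ now bounds the left-hand side of \eqref{eq:main} by
\[ C_m\,\frac{(k+1)^{5+2m}}{k!}\,t^{k-4-2m}\,\|E\|_m^k\big(\|\widetilde u\|_m+\|u\|_m\big). \]
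Since $k+1\leq2^k$, this proves \eqref{eq:main}, and with it the theorem.
\end{proof}

\section{Small time expansions}\label{sec:expansions}

\begin{proof}[Proof of Theorem \ref{mth:expansion}]
Set $\check u_n=\partial_\tau^nU(0,\cdot)/n!$. These functions are Schwartz by Proposition \ref{prop:density}. They vanish for odd $n$ because $\xi_{-\tau}=\xi_\tau$. In view of \eqref{eq:rescaled}, the expansion is Taylor's formula for $U$ at $\tau=0$. Its remainder is uniform because $\partial_\tau^{N+1}U$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth:first}]
The estimate is the case $N=1$ of Theorem \ref{mth:expansion}. It remains to show that $\{\check u>0\}$ is the set $\Omega=\{\check y^2<-2\check x\}$.

By the Cauchy--Schwarz inequality, $\xi\in\overline\Omega$. By continuity, $\check u$ then vanishes outside $\Omega$. Conversely, let $\check p\in\Omega$. The function $w(s)=\check y+c\,(s-1/2)$, with $c^2=12(-2\check x-\check y^2)$, satisfies $\int_0^1w=\check y$ and $-\frac12\int_0^1w^2=\check x$. It is a limit in $L^2$ of continuous paths from $0$ to $\check\phi$. Since Wiener measure charges every uniform neighbourhood of such a path, $\check p$ lies in the support of $\xi$. The open set $\{\check u>0\}$ is therefore dense in $\Omega$.

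Let $v$ be the density of the analogue of $\xi$ on $[0,1/2]$, which has the law of $\operatorname{diag}(2^{-2},2^{-3/2},2^{-1/2})\,\xi$. It is Schwartz, and $\{v>0\}$ is open and dense in $\Omega'=\{y^2<-x\}$. Cutting the path at time $1/2$,
\[ \xi=\big(x+x'-\phi y'-\phi^2/4,\ y+y'+\phi/2,\ \phi+\phi'\big), \]
where $q=(x,y,\phi)$ and $q'=(x',y',\phi')$ are independent with density $v$. For fixed $\check p$, the equation $\xi=\check p$ is triangular, and defines a homeomorphism $q'=\sigma(q)$ of $\R^3$. For fixed $q$, the map $q'\mapsto\xi$ has Jacobian $1$. Hence
\[ \check u(\check p)=\int_{\R^3}v(q)\,v(\sigma(q))\,\dd q, \]
and this holds for every $\check p$ because both sides are continuous. If $\check p\in\Omega$, then $q_*=(\check x/2,\check y/2,0)$ and $\sigma(q_*)=(\check x/2,\check y/2,\check\phi)$ both lie in $\Omega'$. The open sets $\{v>0\}$ and $\{v\circ\sigma>0\}$ are then both dense near $q_*$. So they meet, and $\check u(\check p)>0$.
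\end{proof}

\end{document}
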